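\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathrm H}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{A polynomial Removal Lemma for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kr\'al', Serra and Vena [Journal of Combinatorial Theory A 116 (2009), 971--978] proved the Removal Lemma for the equation $x_1\cdots x_m=g$ in all finite groups. The best general bound is of tower type, while polynomial bounds are known in vector spaces over a fixed finite field. We prove a polynomial bound for all groups of bounded exponent whose Sylow subgroups have bounded nilpotency class, and in particular for the powers of any finite group. The bound extends to certain systems of equations. We also find the optimal power in $\F_p^n$ for all $m\ge4$ other than $m=p+1$, which answers a question of Fox, Lov\'asz and Sauermann in these cases.
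\end{abstract}

\section{Introduction}

Removal lemmas say that a structure with few copies of a configuration can be freed of all of them by a small modification. Green~\cite{green} proved such a statement for a linear equation in abelian groups. Kr\'al', Serra and Vena reduced it to the removal of directed cycles from graphs, and obtained it for every finite group:

\begin{theorem}[Kr\'al', Serra and Vena~\cite{ksv}, Theorem 2]\label{thm-ksv}
For every $m\ge2$ and $0<\eps<1$ there is $\delta>0$ with the following property. Let $G$ be a finite group of order $N$, let $g\in G$ and let $A_1,\ldots,A_m\subseteq G$. If the equation $x_1\cdots x_m=g$ has fewer than $\delta N^{m-1}$ solutions with $x_i\in A_i$, then all of them can be destroyed by deleting fewer than $\eps N$ elements from each $A_i$.
\end{theorem}

The best general bound on $1/\delta$, due to Fox~\cite{fox}, is a tower of twos of height $O_m(\log(1/\eps))$. Much more is known in vector spaces. For integers $q\ge2$, $m\ge3$ and a prime $p$, define
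$$\theta_{q,m}=\min_{0<t<1}\frac{1+t+\cdots+t^{q-1}}{t^{(q-1)/m}}<q,\qquad \theta_{p,m}=p^{1-c_{p,m}}.$$
Fox and Lov\'asz~\cite{fl}, for $m=3$, and Fox, Lov\'asz and Sauermann~\cite{fls}, for $m\ge4$, showed that one can take $\delta=\eps^{1+(m-2)/c_{p,3}}$ when $G=\F_p^n$. These results rest on sampling random subspaces. The tool is missing in a non-abelian group, and as far as we know nothing better than the tower was available even for $G=S_3^n$. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $\cG(r,s)$ be the class of finite groups of exponent at most $r$ whose Sylow subgroups have nilpotency class at most $s$. There is a constant $C=C(r,s)$ such that, for all $G\in\cG(r,s)$ and all $m\ge3$, Theorem~\ref{thm-ksv} holds with
$$\delta=\eps^{C(m-2)}.$$
\end{theorem}

The class $\cG(r,s)$ is closed under subgroups and quotients. For each finite group $G_0$, all the powers $G_0^n$ lie in one such class. The theorem also covers abelian groups of bounded exponent, for which an extension of this kind was anticipated in~\cite{fl}.

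The same bound holds for some of the graph-representable systems of~\cite{ksv}. A connected directed graph $F$ defines a system with one variable for each arc: the product of the variables along every cycle of $F$ must be $1$, where a variable is inverted if its arc is traversed backwards. We call $F$ a \emph{cycle tree} if, ignoring directions, it arises from a cycle of length at least three by repeatedly joining the two ends of an existing arc by a path through one or more new vertices. Examples are the $2$-connected outerplanar graphs, including the graph behind~\cite[Corollary 5]{ksv}.

\begin{theorem}\label{thm-sys}
Let $G\in\cG(r,s)$ have order $N$, let $F$ be a cycle tree with $h$ vertices, and let $A_f\subseteq G$ for each arc $f$. Let $C$ be the constant of Theorem~\ref{thm-main}. If the system defined by $F$ has fewer than $\eps^{C(h-2)}N^{h-1}$ solutions with $x_f\in A_f$, then all of them can be destroyed by deleting fewer than $\eps N$ elements from each $A_f$.
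\end{theorem}

Our method also gives new results in vector spaces. There the power of $\eps$ above is optimal for $m=3$. The optimal power for $m\ge4$ was asked for in~\cite{fls} and again in~\cite{ls}.

\begin{theorem}\label{thm-sharp}
Let $p$ be a prime and let $m\ge4$, $m\ne p+1$. For the groups $G=\F_p^n$, Theorem~\ref{thm-ksv} holds with
$$\delta=\eps^{1+(m-2)/c_{p,m}},$$
and no smaller power of $\eps$ works for all $n$ and $\eps$.
\end{theorem}

This settles every $m$ for $p=2$. For instance, when $p=2$ and $m=4$, the power drops from about $25.5$ to its true value, about $11.6$.

Call solutions \emph{disjoint} if they differ in every variable. We prove the bounds in the following form:
\begin{equation}\label{eq-form}
\parbox{0.85\textwidth}{if there are at least $\eps N$ pairwise disjoint solutions, then there are at least $\delta N^{m-1}$ solutions}
\end{equation}
(with $\eps^{C(h-2)}N^{h-1}$ solutions in Theorem~\ref{thm-sys}). This suffices, since deleting the entries of a maximal family of disjoint solutions destroys all solutions. Replacing $A_m$ by $A_mg^{-1}$, we always assume that $g=1$.

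We record some consequences. An \emph{$m$-colored matching} in $G$ is a family of solutions $(a_{1j},\ldots,a_{mj})$ of $x_1\cdots x_m=1$ such that $a_{1j_1}\cdots a_{mj_m}=1$ only when $j_1=\cdots=j_m$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Fix $m\ge3$ and a subgroup-closed class of finite groups whose Sylow subgroups have bounded nilpotency class. Theorem~\ref{thm-ksv} holds in this class with $\delta$ a fixed power of $\eps$ if and only if the groups have bounded exponent.
\item A $3$-colored matching in a group $G\in\cG(r,s)$ has size at most $|G|^{1-1/C}$.
\item If $G\in\cG(r,s)$ has odd order $N$ and $A\subseteq G$ has $\alpha N$ elements, then $xy=z^2$ has at least $\alpha^CN^2$ solutions in $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
One direction of 1 is Theorem~\ref{thm-main}. If the exponent is unbounded, the class contains cyclic groups $\Z_q$ with $q$ arbitrarily large. Behrend's construction (see \cite[Lemma 3.1]{alon}) gives a set $Y\subseteq[1,q/m]$ of $q^{1-o(1)}$ integers in which $y_1+\cdots+y_{m-1}=(m-1)y_m$ has only constant solutions. The tuples $(y,\ldots,y,-(m-1)y)$ form an $m$-colored matching in $\Z_q$. Its entries span fewer than $q$ solutions, and destroying them requires $q^{1-o(1)}$ deletions. Hence no fixed power works.

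For 2, a matching of size $t$ satisfies $t\ge(t/N)^CN^2$ by (\ref{eq-form}), so $(t/N)^C\le1/N$. For 3, apply (\ref{eq-form}) to the disjoint solutions $(a,a,a^{-2})$, $a\in A$.
\end{proof}

Bounds of the form 2 were known for the powers of a fixed group (Sawin~\cite{sawin}) and for large classes of nilpotent groups (Petrov~\cite{petrov}; Blasiak, Church, Cohn, Grochow and Umans~\cite{bccgu}).

\section{Matchings in $p$-groups}\label{sec-match}

We use the following bounds. The upper bound comes from the polynomial method of~\cite{clp,eg,bccgnsu}. For $m=3$, the lower bound is due to Kleinberg, Sawin and Speyer~\cite{kss}, completed by Norin and by Pebody.

\begin{lemma}[Lov\'asz and Sauermann~\cite{ls}, Theorems 1.1 and 1.2]\label{lm-ls}
Fix a prime power $q$ and $m\ge3$. The largest $m$-colored matching in $\Z_q^n$ has size at most $\theta_{q,m}^n$ and at least $\theta_{q,m}^{n-O(\sqrt n)}$.
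\end{lemma}

The \emph{slice rank} of a field-valued function of three arguments is the least number of terms in a sum representing it, where each term is a function of one argument times a function of the other two. It does not increase under restriction, and a diagonal function with $t$ non-zero entries has slice rank $t$ (Tao~\cite{tao}).

As in~\cite{petrov,bccgu}, we filter a finite $p$-group $P$ by means of the augmentation ideal $I$ of $\F_p[P]$. Let $J_k(P)=\{g\in P:g-1\in I^k\}$. The \emph{length} of $P$ is the least $\ell\ge0$ with $J_{\ell+1}(P)=1$. We need these results of Jennings~\cite{jennings} and Lazard; see~\cite[Chapters 11 and 12]{ddms}.
\begin{itemize}
\item We have $J_k(P)=\prod_{ip^j\ge k}\gamma_i(P)^{p^j}$, where $\gamma_i$ is the lower central series. In particular $J_2(P)$ is the Frattini subgroup, and the quotients $J_k/J_{k+1}$ are elementary abelian.
\item Let $g_1,\ldots,g_d$ list representatives of bases of $J_1/J_2,J_2/J_3,\ldots$ in this order, and put $\omega_i=k$ if $g_i$ comes from $J_k/J_{k+1}$. Every element of $P$ is uniquely $g_1^{a_1}\cdots g_d^{a_d}$ with $0\le a_i<p$. The products $y^\alpha=\prod_i(g_i-1)^{\alpha_i}$ with $0\le\alpha_i<p$ and $\sum_i\omega_i\alpha_i\ge k$ form a basis of $I^k$, for every $k\ge0$.
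\end{itemize}
Thus a $p$-group in $\cG(r,s)$ has length at most $rs$. Length at most $\ell$ is preserved by subgroups and direct products. If $P$ has length at most $\ell$, where $\ell\ge1$, then $J_2(P)$ has length at most $\ell-1$, because its augmentation ideal lies in $I^2$.

\begin{lemma}\label{lm-coord}
Let $Q$ be a $p$-group of length at most $\ell$, and let $K$ be a normal subgroup with $Q/K\cong\F_p^{d_0}$. One can identify $Q$ with $\F_p^d$ as a set and assign levels $0=w_1=\cdots=w_{d_0}<w_{d_0+1}\le\cdots\le w_d\le\ell$ to the coordinates so that the following holds. The coordinates of level $0$ give the projection onto $Q/K$, and $abc=1$ if and only if
$$a_i+b_i+c_i+\psi_i(a,b,c)=0\qquad(1\le i\le d),$$
where $\psi_i$ is a polynomial of degree at most $\ell$ in the coordinates of level less than $w_i$, and $\psi_i=0$ for $i\le d_0$.
\end{lemma}

\begin{proof}
Since $J_2(Q)\le K$, we can choose the $g_i$ so that $g_1,\ldots,g_{d_0}$ give a basis of $Q/K$ and the others lie in $K$. Put $w_i=\omega_i$ for $i>d_0$. In the group algebra, $a=\sum_\alpha\prod_i\binom{a_i}{\alpha_i}y^\alpha$, so $a_i$ is the coefficient of the basis element $g_i-1$. When $abc$ is expanded, a product $y^\alpha y^\beta y^\gamma$ contributes to this coefficient only if $\sum_j\omega_j(\alpha_j+\beta_j+\gamma_j)\le\omega_i$. If such a product involves an index $j$ with $\omega_j=\omega_i$, then it equals $g_j-1$, and contributes only for $j=i$. Hence $(abc)_i=a_i+b_i+c_i+\psi_i$, where $\psi_i$ has no constant term, has degree at most $\omega_i$, and involves only indices with $\omega_j<\omega_i$.
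\end{proof}

Suppose that a group $Q$ acts freely on finite sets $\Omega_1,\Omega_2,\Omega_3$, and diagonally on their products. For $K\le Q$, a \emph{$K$-block} is a product $Kx_1\times Kx_2\times Kx_3$ of orbits. Its \emph{sides} are the three products of two of these orbits. Two distinct $K$-blocks \emph{conflict} if they have a common side.

The next lemma is the algebraic part of the proof. Its saving depends only on the index $[Q:K]$, however large $K$ is. To achieve this, we lift the coordinates to different moduli, chosen so that the slice rank bound on the coordinates of $K$ is met exactly by the lower bound in Lemma~\ref{lm-ls}.

\begin{lemma}\label{lm-thick}
For every prime $p$ and $\ell\ge1$ there is $\kappa>0$ with the following property. Let $Q$ be a $p$-group of length at most $\ell$ acting freely on $\Omega_1,\Omega_2,\Omega_3$, and let $K$ be a normal subgroup with $Q/K$ elementary abelian. Let $\Gamma$ be a $Q$-invariant tripartite graph on these sets whose edges between any two parts lie in at most $M$ pairs of $Q$-orbits. Let $\cB$ be a set of $Q$-blocks, and let $\cT$ be the set of all triangles of $\Gamma$ in these blocks. If no two $K$-blocks meeting $\cT$ conflict, then
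$$|\cT|\le[Q:K]^{-\kappa}M|Q|^2|K|.$$
\end{lemma}

\begin{proof}
Put $\Lambda(q,\lambda)=\sum_{k=0}^{q-1}\exp\left(\lambda\left(\frac{q-1}3-k\right)\right)$. Its minimum over $\lambda>0$ is $\theta_{q,3}<q$. Since $\Lambda(q,\lambda)\ge\exp(\lambda(q-1)/3)$, the minimizing $\lambda$ tends to $0$ as $q\to\infty$. Working from $j=\ell$ down to $j=0$, we can therefore choose powers $q_j\ge p$ of $p$ and reals $\lambda_j>0$ such that
$$\lambda_j\ge\ell\lambda_{j-1},\qquad\Lambda(q_j,\lambda_j)=\theta_{q_j,3}\qquad(1\le j\le\ell),$$
and such that $q_0=p$ and $\Lambda(p,\lambda_0)=p^{1-\kappa}$ with $\kappa>0$. The last condition holds for all small $\lambda_0$, because $\Lambda(p,0)=p$ and the derivative at $0$ is negative. These choices depend only on $p$ and $\ell$.

We first pass to orbits. Write $\Omega_i=Q\times I_i$, so that $\cB\subseteq I_1\times I_2\times I_3$. The $Q$-orbit of a triple $((x_1,i_1),(x_2,i_2),(x_3,i_3))$ is described by
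$$(\iota;a,b,c)=\left((i_1,i_2,i_3);\,x_1^{-1}x_2,\,x_2^{-1}x_3,\,x_3^{-1}x_1\right),\qquad abc=1.$$
Let $\cW$ be the set of orbits in $\cT$, so $|\cT|=|Q||\cW|$. Call $(\iota;aK,bK,cK)$ the \emph{shadow} of $(\iota;a,b,c)$. As there are no conflicts,
\begin{equation}\label{eq-shadow}
\parbox{0.85\textwidth}{two members of $\cW$ that agree in $(i_1,i_2,aK)$, in $(i_2,i_3,bK)$ or in $(i_3,i_1,cK)$ have the same shadow.}
\end{equation}

Next we lift the coordinates of Lemma~\ref{lm-coord}. Write $q(i)=q_{w_i}$ and $\lambda(i)=\lambda_{w_i}$, and let $R=\prod_i\{0,\ldots,q(i)-1\}$. Reduction modulo $p$ maps $R$ onto $Q$. Regard the coefficients of $\psi_i$ as integers in $[0,p-1]$. Let $Z$ be the set of $(a,b,c)\in R^3$ with
$$t_i:=a_i+b_i+c_i+\psi_i(a,b,c)\equiv0\pmod{q(i)}\qquad(1\le i\le d).$$
Any $a,b\in R$ have a unique completion in $Z$, found coordinate by coordinate. Hence $Z$ reduces onto the solutions of $abc=1$ in $Q$, with fibres of equal size.

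Let $E_{12},E_{23},E_{31}$ be the sets of pairs of indices that carry edges of $\Gamma$. Each has size at most $M$. Define an $\F_p$-valued function $T$ on $(E_{12}\times R)\times(E_{23}\times R)\times(E_{31}\times R)$ as follows. It equals $1$ if the three pairs are the sides of a member of $\cB$ and $(a,b,c)\in Z$, and it equals $0$ otherwise. We estimate the slice rank of the tensor power $T^{\otimes n}$ in two ways.

For the upper bound, Lucas' theorem shows that the indicator of $Z$ is the reduction modulo $p$ of the integer-valued polynomial
$$\Psi=\prod_{i=1}^d\binom{t_i+q(i)-1}{q(i)-1},$$
an encoding used in~\cite{bccgnsu}. Give $a_i,b_i,c_i$ the weight $\lambda(i)$. As $\lambda_j\ge\ell\lambda_{j-1}$, the polynomial $t_i$ has weighted degree at most $\lambda(i)$. So $\Psi$ has weighted degree at most $W=\sum_i\lambda(i)(q(i)-1)$. It is therefore an integer combination of products $\binom a\alpha\binom b\beta\binom c\gamma$ of weighted degree at most $W$, where $\binom a\alpha=\prod_i\binom{a_i}{\alpha_i}$. On $R$, only multi-indices belonging to $R$ give non-zero functions.

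In each term of the $n$-th tensor power, one of the three multi-indices has weight at most $nW/3$. The number of $\alpha\in R^n$ of such weight is at most
$$\sum_{\alpha\in R^n}\exp\left(\frac{nW}3-\mathrm{weight}(\alpha)\right)=\left([Q:K]^{1-\kappa}\,\Theta\right)^n,\qquad\Theta=\prod_{i>d_0}\theta_{q(i),3}.$$
Group the terms by this multi-index and by the sequence of $n$ index pairs in the same argument. This shows that $T^{\otimes n}$ has slice rank at most
\begin{equation}\label{eq-upper}
3\left(M[Q:K]^{1-\kappa}\,\Theta\right)^n.
\end{equation}

For the lower bound, we stack matchings coordinate by coordinate, as in~\cite[Appendix A]{bccgu}, but with random shifts. Fix a largest $3$-colored matching in each $\Z_{q(i)}^n$. Fix also a sequence of $n$ shadows of members of $\cW$. It prescribes the coordinates of level $0$ of a triple in $Z^n$, and we start from this one partial triple. For $i=d_0+1,\ldots,d$, we extend every partial triple built so far. The partial triple determines the vector $\psi_i\in\Z_{q(i)}^n$. Choose $(u,u',u'')$ uniformly subject to $u+u'+u''+\psi_i=0$, and take all the extensions $(x+u,x'+u',x''+u'')$ with $(x,x',x'')$ in the fixed matching.

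By Lemma~\ref{lm-ls}, we obtain a family of $\Theta^{n-o(n)}$ triples. Each of them is uniformly distributed among the triples of $Z^n$ with the prescribed coordinates of level $0$. Moreover, if the first, second and third entries of three members form a triple in $Z^n$, then the members coincide, as one sees by induction on $i$.

Build such a family for every sequence of shadows, and attach to its members the corresponding indices $\iota$. Keep a member if its reduction modulo $p$ lies in $\cW^n$. Each sequence of shadows has $|K|^{2n}$ equally likely reductions. So the expected total number of kept members is
\begin{equation}\label{eq-lower}
\Theta^{n-o(n)}\left(|\cW|/|K|^2\right)^n.
\end{equation}
Suppose that $T^{\otimes n}$ is non-zero on the first, second and third arguments of three kept members, respectively. In each of the $n$ positions, these arguments reduce to an orbit of triangles of $\Gamma$ in a block of $\cB$, that is, to a member of $\cW$. By (\ref{eq-shadow}), the three kept members have the same sequence of shadows. They thus lie in one family, and so they coincide. Hence $T^{\otimes n}$ is diagonal on the kept members, and (\ref{eq-lower}) is at most (\ref{eq-upper}).

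Take $n$-th roots and let $n\to\infty$. The factor $\Theta$ cancels, leaving $|\cW|\le M[Q:K]^{1-\kappa}|K|^2$. Multiplying by $|Q|$ gives the lemma.
\end{proof}

\section{Polynomial Removal Lemma for groups}\label{sec-main}

Following~\cite{ksv}, we view a solution of $x_1\cdots x_m=1$ as $N$ cycles in a graph on $m$ copies of $G$. We show that a random cycle whose edges have nearly maximal entropy can be replaced by one that has the same edge distributions and nearly maximal entropy itself. We do this first for triangles and $p$-groups, then for triangles in general, and finally for longer cycles.

Write $\HH$ for entropy, with natural logarithms. If a group $K$ acts freely on the range of a random variable $X$, let $KX$ denote the orbit of $X$, and define the \emph{deficiency}
$$\partial_K(X\mid Y)=\log|K|-\HH(X\mid KX,Y)\ge0.$$
We omit $Y$ when it is constant. The chain rule gives $\partial_K\le\partial_G$ for $K\le G$, and $\partial_G(X)=\partial_K(X)+\partial_{G/K}(KX)$ if $K$ is normal.

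Let $K$ act freely on finite sets $\Omega_1,\Omega_2,\Omega_3$, and let $X=(X_1,X_2,X_3)$ have a $K$-invariant law $\pi$ on their product. We call $\pi$ \emph{$K$-extremal} if it has the largest entropy among all laws with the same three pair marginals and the same law of the $K$-block of $X$. Such a law is also extremal for every subgroup of $K$. Put
$$\sigma_K(\pi)=\sum_{i=1}^3\partial_K(X_i\mid X_{i+1},X_{i+2}),\qquad\tau_K(\pi)=\sum_{i=1}^3\partial_{K\times K}(X_i,X_{i+1}),$$
with indices modulo $3$. By the chain rule,
\begin{equation}\label{eq-sigma}
\partial_{K\times K\times K}(X)\le\sigma_K(\pi).
\end{equation}
We say that $K$ is \emph{$C$-good} if $\sigma_K(\pi)\le C\tau_K(\pi)$ for every $K$-extremal law $\pi$, on any three finite sets with free actions.

We will use the method of types. If $P$ acts on a finite set $\Omega$, the \emph{type} of a sequence in $\Omega^n$ is its empirical law averaged over $P$. There are $n^{O(1)}$ types, and every $P$-invariant law is a limit of types. The sequences of type $\nu$ form one orbit of $P^n\rtimes S_n$, of size $\exp(n\HH(\nu)+O(\log n))$. The type of an equivariant image of a sequence is the image of its type.

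The sampling in the next proof is a relative version of the subspace sampling of Fox and Lov\'asz~\cite{fl}.

\begin{lemma}\label{lm-pgroup}
For every prime $p$ and $\ell\ge0$ there is $C_\ell$ such that all $p$-groups of length at most $\ell$ are $C_\ell$-good.
\end{lemma}

\begin{proof}
We use induction on $\ell$, with $C_0=0$. Let $P$ have length at most $\ell$, let $K=J_2(P)$, and let $\pi$ be $P$-extremal. Write $\bar X_i=KX_i$ and $\hat X_i=PX_i$.

We may assume that all joint entropies of the $X_i,\bar X_i,\hat X_i$ are invariant under cyclic shifts of the indices. Indeed, take independent copies $X,X',X''$ and replace $X_i$ by $(X_i,X'_{i+1},X''_{i+2})$, and $P,K$ by $P^3,K^3$. The new law is extremal by subadditivity of entropy, and both $\sigma$ and $\tau$ are multiplied by three.

Set $V=P/K$, $\tau=\tau_P(\pi)$ and $\Delta=C_{\ell-1}\tau$. Call a $P$-invariant law $\pi'$ \emph{admissible} if it has the same pair marginals and the same law of $\hat X$ as $\pi$. For such $\pi'$, let $\pi''$ maximize the entropy subject to having the pair marginals and the law of $\bar X$ of $\pi'$. The maximizer is unique by strict concavity, so it is $P$-invariant. It is thus admissible and $K$-extremal, and $\tau_K(\pi'')=\tau_K(\pi)\le\tau$. The induction hypothesis and (\ref{eq-sigma}) give
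$$\HH_{\pi'}(\bar X)+3\log|K|-\Delta\le\HH_{\pi''}(X)\le\HH(X)\le\HH(\bar X)+3\log|K|,$$
where entropies without a subscript refer to $\pi$. Taking $\pi'=\pi$, and then a general admissible $\pi'$, we obtain
\begin{equation}\label{eq-fibre}
\HH(X\mid\bar X)\ge3\log|K|-\Delta,\qquad\HH_{\pi'}(\bar X)\le\HH(\bar X)+\Delta.
\end{equation}
Define
$$\beta=\HH(\bar X_3\mid\bar X_1,\bar X_2),\qquad\mu=\log|V|-\HH(\bar X_3\mid\bar X_1,\bar X_2,\hat X_3)-\Delta.$$
We have $\HH(X_1,X_2,\hat X_3)\le\HH(\bar X_1,\bar X_2,\hat X_3)+2\log|K|$. Together with the first inequality in (\ref{eq-fibre}), this gives $\partial_P(X_3\mid X_1,X_2)\le\mu+2\Delta$. Hence $\sigma_P(\pi)\le3(\mu+2\Delta)$, and it suffices to prove
\begin{equation}\label{eq-goal}
\kappa\mu\le\tau+2\Delta,
\end{equation}
where $\kappa$ is the constant of Lemma~\ref{lm-thick}. We may assume that $\mu>0$. Fix $0<\eta<\mu$.

Choose types $\pi_n\to\pi$, and let $\cT_0\subseteq\Omega_1^n\times\Omega_2^n\times\Omega_3^n$ consist of the triples of type $\pi_n$. Let $\Gamma_0$ be the graph formed by the edges of these triples. Let $\cT_1$ be the set of triangles of $\Gamma_0$ lying in $P^n$-blocks that meet $\cT_0$. Let $\cS_0$ and $\cS_1$ be the sets of $K^n$-blocks meeting $\cT_0$ and $\cT_1$, respectively. All these objects are invariant under $P^n\rtimes S_n$.

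We have $|\cS_0|=\exp(n\HH(\bar X)+o(n))$. By (\ref{eq-fibre}), each block of $\cS_0$ contains at least $|K|^{3n}\exp(-n\Delta-o(n))$ triples of $\cT_0$. The type of a triple in $\cT_1$ has the same pair marginals and law of $\hat X$ as $\pi_n$, so every limit point of such types is admissible. By compactness and (\ref{eq-fibre}),
$$|\cS_1|\le\exp\left(n(\HH(\bar X)+\Delta)+o(n)\right).$$

Let $b=b_1\times b_2\times b_3\in\cS_0$. By invariance, all members of the orbit of $(b_1,b_2)$ under $P^n\rtimes S_n$ extend to the same number of blocks of $\cS_1$. This number is at most $|\cS_1|$ divided by the size of the orbit. The same argument applies to $(b_1,b_2,P^nb_3)$, and to the cyclic shifts. We conclude that $b$ conflicts with
\begin{itemize}
\item at most $\exp(n(\beta+\Delta)+o(n))$ blocks of $\cS_1$ in total, and
\item at most $|V|^n\exp(-n\mu+o(n))$ blocks of $\cS_1$ in its own $P^n$-block.
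\end{itemize}

Choose a uniformly random subspace $U\le V^n$ of a fixed size $\exp(n(\mu-\eta)+O(1))$, and let $Q$ be its preimage in $P^n$. Then select each $Q$-block independently with probability $\rho=\exp(-n(\beta+\Delta+\eta))$. Call $b\in\cS_0$ \emph{isolated} if it lies in a selected block and no block of $\cS_1$ conflicting with it does.

A conflicting block can share the $Q$-block of $b$ only if it lies in the same $P^n$-block, and then it does so with probability at most $|U|/|V|^n$. If it lies in another $Q$-block, that block is selected independently. By the two bounds above, $b$ is isolated with probability at least $\rho(1-\exp(-\eta n+o(n)))$. For large $n$, we can therefore fix a choice with at least $\rho|\cS_0|/2$ isolated blocks. The set of isolated blocks is $Q$-invariant.

Let $\Gamma$ consist of the edges of $\Gamma_0$ that lie in sides of isolated blocks. Let $\cB$ consist of the selected blocks inside $P^n$-blocks meeting $\cT_0$, and let $\cT$ be the set of triangles of $\Gamma$ in these blocks. The $K^n$-block of such a triangle belongs to $\cS_1$, lies in a selected block, and shares a side with an isolated block. It must be that isolated block. So no two $K^n$-blocks meeting $\cT$ conflict, and Lemma~\ref{lm-thick} applies to $Q$ and $K^n$, with
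$$M|Q|^2\le|P|^{2n}\exp\left(n\HH(\hat X_1,\hat X_2)+o(n)\right).$$
On the other hand, $\cT$ contains all triples of $\cT_0$ in isolated blocks. Thus
\begin{align*}
|K|^{3n}\exp&\left(n(\HH(\bar X_1,\bar X_2)-2\Delta-\eta)-o(n)\right)\\
&\le|\cT|\le|U|^{-\kappa}|P|^{2n}|K|^n\exp\left(n\HH(\hat X_1,\hat X_2)+o(n)\right).
\end{align*}
Letting $n\to\infty$ gives
$$\kappa(\mu-\eta)\le\partial_{V\times V}(\bar X_1,\bar X_2)+2\Delta+\eta\le\tau+2\Delta+\eta.$$
Letting $\eta\to0$ proves (\ref{eq-goal}).
\end{proof}

To pass from Sylow subgroups to the whole group, we use the fact that there are only finitely many finite simple groups of exponent at most $r$. This follows from the classification of finite simple groups; see~\cite{jones}. It is not needed for the powers of a fixed group.

\begin{lemma}\label{lm-sylow}
For every $r$ there is $B$ such that, if a group $G$ of exponent at most $r$ acts freely on the range of $X$, then
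$$\partial_G(X)\le B\sum_{p\le r}\mathbb E_P\,\partial_P(X),$$
where $p$ runs over primes and $P$ is a uniformly random Sylow $p$-subgroup of $G$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is simple. Conditioning on $GX$, we may assume that $X$ has a law $\nu$ on $G$. Let $u$ be the uniform law, and let $\nu_P$ be obtained by averaging $\nu$ over each coset $Px$. Then $\partial_G(X)\le|G|\,\|\nu-u\|_2^2$, while Pinsker's inequality gives $\partial_P(X)\ge\frac12\|\nu-\nu_P\|_1^2$. The Sylow subgroups generate $G$, so the linear map $\nu\mapsto(\nu-\nu_P)_P$ is injective on functions of sum zero. The inequality follows with a constant depending on $G$. Let $B$ be the largest of these finitely many constants.

If $G$ has a proper non-trivial normal subgroup $K$, we use induction on $|G|$. Given $PX$, the orbit $(P\cap K)X$ is determined by $KX$. Hence
$$\HH(X\mid PX)\le\HH(X\mid(P\cap K)X)+\HH(KX\mid PKX),$$
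that is, $\partial_P(X)\ge\partial_{P\cap K}(X)+\partial_{PK/K}(KX)$. Here $P\cap K$ and $PK/K$ are uniformly random Sylow $p$-subgroups of $K$ and $G/K$. Since $\partial_G(X)=\partial_K(X)+\partial_{G/K}(KX)$, the inequality for $G$ holds with the same $B$.
\end{proof}

Let $G\in\cG(r,s)$ and let $\pi$ be $G$-extremal. Apply Lemma~\ref{lm-sylow} to the conditional law of each $X_i$ given the other two, and then apply Lemma~\ref{lm-pgroup}. This gives
$$\sigma_G(\pi)\le B\sum_{p\le r}\mathbb E_P\,\sigma_P(\pi)\le C'\tau_G(\pi),\qquad C'=C'(r,s).$$
Thus every group in $\cG(r,s)$ is $C'$-good. We set $C=5C'$.

For random elements $X_v$ of $G$ and a set $S$ of indices, put $D(S)=|S|\log N-\HH(X_v:v\in S)\ge0$. Two laws indexed by $S$ and $S'$ that agree on $S\cap S'$ can be \emph{glued}, by making them conditionally independent given the common variables. The result satisfies
\begin{equation}\label{eq-glue}
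D(S\cup S')=D(S)+D(S')-D(S\cap S').
\end{equation}
For an arbitrary law, (\ref{eq-glue}) holds with $\ge$ in place of equality.

\begin{lemma}\label{lm-cycle}
Let $G\in\cG(r,s)$ and $m\ge3$. Consider a law on $G^m$, invariant under left multiplication by $G$, with $D(\{i,i+1\})\le L$ for all $i$ modulo $m$. There is a law with the same marginals on these $m$ pairs and with $D(\{1,\ldots,m\})\le C(m-2)L$.
\end{lemma}

\begin{proof}
Pass to the law of largest entropy with the given marginals. It is unique, hence invariant. Given two non-consecutive variables, the two paths between them are conditionally independent, since otherwise gluing would increase the entropy.

Let $a,c$ be non-consecutive, and put $b=a+1$ and $d=c+1$. Conditional independence gives
$$D(abcd)=D(abc)+D(acd)-D(ac)=D(abd)+D(bcd)-D(bd).$$
We also have
$$D(abc)+D(abd)\le D(abcd)+D(ab),\qquad D(acd)+D(bcd)\le D(abcd)+D(cd).$$
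Adding these yields $D(ac)+D(bd)\le D(ab)+D(cd)\le2L$. So every chord of the cycle has $D\le2L$.

For $2\le i\le m-1$, replace the law of $(X_1,X_i,X_{i+1})$ by the law of largest entropy with the same pair marginals. This law is $G$-extremal, with $\tau_G\le5L$. By (\ref{eq-sigma}), it has $D\le5C'L$. Glue these $m-2$ laws successively along the chords $\{1,i\}$ and use (\ref{eq-glue}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We prove (\ref{eq-form}). Choose $(a_1,\ldots,a_m)$ uniformly from a family of $t\ge\eps N$ disjoint solutions. Choose $X_1\in G$ uniformly and independently, and put $X_{i+1}=X_ia_i$. Each pair $(X_i,X_{i+1})$, with indices modulo $m$, is uniform on $tN$ values. So Lemma~\ref{lm-cycle} applies with $L=\log(1/\eps)$.

The resulting law is supported on tuples with $X_i^{-1}X_{i+1}\in A_i$ for all $i$. Its entropy is at least $m\log N-C(m-2)L$, so there are at least $\eps^{C(m-2)}N^m$ such tuples. Each solution accounts for exactly $N$ of them.
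\end{proof}

\section{Extensions to systems of equations}

The solutions of the system defined by a connected graph $F$ are the assignments $x_{(u,v)}=X_u^{-1}X_v$ with $X\in G^{V(F)}$. Each solution arises from exactly $N$ tuples $X$.

\begin{proof}[Proof of Theorem~\ref{thm-sys}]
Choose one of at least $\eps N$ disjoint solutions uniformly, and then one of its $N$ tuples uniformly. This gives an invariant law in which every arc has $D\le L=\log(1/\eps)$. Let $m_1,\ldots,m_k$ be the lengths of the successive cycles created in the construction of $F$, so that $\sum_j(m_j-2)=h-2$. Apply Lemma~\ref{lm-cycle} to the marginal on each of these cycles.

Each cycle after the first meets the union of the earlier ones in exactly the two ends of one arc, and the marginal on that arc has not changed. We can therefore glue the new laws in order. By (\ref{eq-glue}), the result has $D(V(F))\le C(h-2)L$. It is supported on tuples that give solutions, so there are at least $\eps^{C(h-2)}N^{h-1}$ solutions.
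\end{proof}

\section{The optimal power in vector spaces}

As explained in~\cite{fls}, subspace sampling is obstructed for $m\ge4$ by pairs of solutions that satisfy additional linear relations. We show that such pairs are rare for a symmetrized law of largest entropy. The argument is the standard one behind Harder--Narasimhan filtrations. A related use of entropy to control such pairs appears in~\cite{ls}.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Write $c=c_{p,m}$. The optimality was noted in~\cite{fls}. By Lemma~\ref{lm-ls}, there are $m$-colored matchings of size $t=N^{1-c-o(1)}$. Their entries span just $t$ solutions, and destroying these requires at least $t/m$ deletions from some set. This gives $\eps=N^{-c-o(1)}$ and $\delta\le N^{-(m-2+c)+o(1)}$.

To prove (\ref{eq-form}), let $G$ be a vector space over $\F_p$ of order $N$, and take a family of at least $\eps N$ disjoint solutions. Let $a=(a_1,\ldots,a_m)$ be the random solution of largest entropy whose entries have the same individual laws as those of a uniform member of the family. Then $L=\log N-\HH(a_i)$ does not depend on $i$, and $L\le\log(1/\eps)$.

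Let $W_0=\{w\in\F_p^m:\sum_iw_i=0\}$ and $W_j=\{w\in W_0:w_j=0\}$. The solutions in $G$ form the space $W_0\otimes G$. For a subspace $W\le W_0$, put $f(W)=\partial_{W\otimes G}(a)$, where $W\otimes G$ acts by translation. Then
$$f(W_0)=(m-1)\log N-\HH(a)=f(W_1)+L.$$
Put $\mu=f(W_1)/(m-2)$. It suffices to show that $\mu\le L/c$, because the number of solutions with $x_i\in A_i$ is at least $\exp\HH(a)$.

Replace $a$ by the product of $m!$ independent copies, with their entries permuted in all possible ways. This multiplies $\log N$, $L$ and $\mu$ by $m!$, and the new law still has the largest entropy for its marginals. We may therefore assume that $f$ is invariant under permutations of the $m$ entries. Submodularity of entropy gives
$$f(W+W')+f(W\cap W')\le f(W)+f(W').$$
We claim that
\begin{equation}\label{eq-stable}
f(W)\ge\mu\dim W\qquad\mbox{for all }W\le W_j,\ 1\le j\le m.
\end{equation}

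By symmetry, take $j=1$, and suppose that the minimum of $f(W)-\mu\dim W$ over $W\le W_1$ is negative. The minimizers are closed under sums, so there is a largest one, $W^*$. It is neither $0$ nor $W_1$, and it is invariant under permutations of the entries $2,\ldots,m$. If one of its vectors had different entries in positions $i,i'\ge2$, then $W^*$ would contain the difference of the corresponding unit vectors, and hence all of $W_1$. Therefore $W^*$ is spanned by $w=(0,1,\ldots,1)$, and $p$ divides $m-1$.

Let $I=\{2,\ldots,p+1\}$ and let $w'\in W_1$ be its indicator vector. As $m\ne p+1$, we have $w'\notin W^*$. Let $Y$ be the class of $a_I=(a_i)_{i\in I}$ modulo constant tuples. Since $|I|=p$, it determines $\sum_{i\in I}a_i$. Given this sum, $a_I$ is independent of the other entries, by maximality of the entropy. Hence
$$\HH(a\mid a+\langle w'\rangle\otimes G)=\HH(a_I\mid Y)\ge\HH(a\mid a+\langle w\rangle\otimes G).$$
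The inequality holds because the coset on the right determines $Y$ and, together with $a_I$, determines $a$. Thus $f(\langle w'\rangle)\le f(\langle w\rangle)$. So $\langle w'\rangle$ is also a minimizer, which contradicts the choice of $W^*$ and proves (\ref{eq-stable}).

We may assume that $\mu>0$. Fix $0<\eta<\mu$. We use types for the trivial action. Let $\cT_0\subseteq W_0\otimes G^n$ be a type class whose type tends to the law of $a$. Let $\cT_1$ be the set of solutions in $G^n$ whose $i$-th entry has the same type as the $i$-th entries in $\cT_0$, for every $i$. By maximality and compactness, both sets have size $\exp(n\HH(a)+o(n))$. For $x\in\cT_0$, divide $|\cT_1|$ by the size of the $S_n$-orbit of the coset $x+W\otimes G^n$. This gives
\begin{equation}\label{eq-coset}
|\cT_1\cap(x+W\otimes G^n)|\le N^{n\dim W}\exp(-nf(W)+o(n)).
\end{equation}

Choose a uniformly random subspace $U\le G^n$ of a fixed size $\exp(n(\mu-\eta)+O(1))$. Then choose a uniformly random coset $\mathcal C$ of $W_0\otimes U$ in $W_0\otimes G^n$. A given $x\in\cT_0$ lies in $\mathcal C$ with probability $(|U|/N^n)^{m-1}$, independently of $U$.

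Suppose that $y\in\cT_1\setminus\{x\}$ has the same $j$-th entry as $x$. Let $W$ be the smallest subspace with $y-x\in W\otimes G^n$. Then $0\ne W\le W_j$, and the entries of $y-x$ span a space of dimension $\dim W$. Given $x\in\mathcal C$, the probability that $y\in\mathcal C$ is thus at most $(|U|/N^n)^{\dim W}$. By (\ref{eq-stable}) and (\ref{eq-coset}), the conditional expected number of such $y$ in $\mathcal C$ is at most $\exp(-\eta n+o(n))$.

Hence some $\mathcal C$ contains at least $|U|^{m-1}\exp(-nf(W_0)-o(n))$ members of $\cT_0$ that share no entry with any other member of $\cT_1\cap\mathcal C$. Any solution assembled from their entries lies in $\cT_1\cap\mathcal C$, so they form a translate of an $m$-colored matching in $U$. By Lemma~\ref{lm-ls}, their number is at most $|U|^{1-c}$. Letting $n\to\infty$ and $\eta\to0$, we obtain
$$(m-2+c)\mu\le f(W_0)=(m-2)\mu+L,$$
and so $\mu\le L/c$.
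\end{proof}

We close with two questions that we could not settle. The first is the optimal power in $\F_p^n$ when $p$ is odd and $m=p+1$, where our proof of (\ref{eq-stable}) breaks down.

The second is whether bounded exponent alone suffices in Theorem~\ref{thm-main}. The bound on the nilpotency class is used only to bound the length, on which $\kappa$ in Lemma~\ref{lm-thick} depends. It can be avoided in some cases. If $P=P_1P_2$ is a product of two subgroups, then
\begin{align*}
\HH(X\mid PX)&\ge\HH(X\mid P_1X)+\HH(P_1X\mid P_2X)\\
&\ge\HH(X\mid P_1X)+\HH(X\mid P_2X)-\log|P_1\cap P_2|,
\end{align*}
which says that $\partial_P\le\partial_{P_1}+\partial_{P_2}$. So $P$ is $(C'+C'')$-good if its factors are $C'$-good and $C''$-good. For example, the polynomial bound holds for the wreath products $\Z_p\wr\Z_p^n$, whose nilpotency class is unbounded. A positive answer in general would extend part 2 of Corollary~\ref{cor} to all groups of bounded exponent, where it is open as far as we know.

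\end{document}
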